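\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bT}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Tn}[1]{\Big|\!\Big|\!\Big|#1\Big|\!\Big|\!\Big|}

\title[Optimal error terms for zeroes of random Taylor series]
{Optimal error terms in the distribution of zeroes of random Taylor series}
\author{Claude}
\date{Autonomous unpublished manuscript}

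\begin{document}

\begin{abstract}
Nazarov, Nishry and Sodin showed that, outside a non-random set of radii of
finite logarithmic length, a Rademacher entire function almost surely has
$s+O(s^{1/2+\e})$ zeroes in a large disk, where $s$ is an explicit function of
the radius. We prove that a non-decreasing function $\psi(s)$ can serve as the
error term if and only if $\int^\infty\psi(t)^{-2}\log t\dd t<\infty$, and we
find all i.i.d.\ coefficients for which this condition is sufficient. We also
extend their bound for the angular fluctuations to rougher test functions, with
the same error term, and obtain a sharp estimate for the number of zeroes in
sectors.

The main tool is a Tur\'an-type inequality for random Fourier series. It gives
logarithmic integrability with the optimal exponent $2$ in place of $6$, and it
does not require symmetry of the coefficients.
\end{abstract}

\maketitle

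\section{Introduction and main results}

This paper is about the zeroes of the random entire function
\[
F(z)=\sum_{k\ge0}\xi_k a_k z^k .
\]
The $\xi_k$ are independent copies of a complex random variable $\xi$. About the
non-random numbers $a_k\in\bC$ we assume only that $|a_k|^{1/k}\to0$ and that
infinitely many of them are non-zero. Let $n_F(r)$ be the number of zeroes of $F$
in $\{|z|\le r\}$, counted with multiplicity, and let
\[
\sigma_F(r)^2=\sum_{k\ge0}|a_k|^2r^{2k},\qquad
s_F(r)=\frac{{\rm d}\log\sigma_F(r)}{{\rm d}\log r}.
\]
For Rademacher coefficients, Nazarov, Nishry and Sodin~\cite{NNS2} proved that
almost surely
\begin{equation}\label{eq:NNS}
|n_F(r)-s_F(r)|\le C(\gamma)s_F(r)^\gamma,\qquad \gamma>\tfrac12,
\end{equation}
for all large $r$ outside a non-random set $E\subset[1,\infty)$ of finite
logarithmic length $\int_E{\rm d}t/t$. We determine which functions of $s_F$ can
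stand on the right-hand side, and which laws can replace the Rademacher one.

We call $\xi$ \emph{admissible} if it is not almost surely constant and
\[
\cE\bigl\{|\xi|^\alpha+|\xi|^{-\alpha}\bigr\}<\infty
\qquad\text{for some }\alpha\in(0,1].
\]
Rademacher, Steinhaus, real and complex Gaussian, and Cauchy variables are
admissible. So is a variable uniformly distributed on $\{1,2\}$.

\subsection{Logarithmic integrability with the sharp exponent}

By Jensen's formula, $n_F-s_F$ is the derivative in $\log r$ of the mean of
$\log|F/\sigma_F|$ over the circle $|z|=r$. On that circle, $F/\sigma_F$ is a
random Fourier series
\begin{equation}\label{eq:f}
f(\theta)=\sum_k\xi_kb_ke^{\ii k\theta},\qquad \sum_k|b_k|^2=1 .
\end{equation}
Write $\avg{\cdot}$ and $\|\cdot\|_p$ for the mean and the $L^p$-norm with respect
to the normalized Lebesgue measure on $\bT=\bR/2\pi\mathbb Z$. The proof
of~\eqref{eq:NNS} rests on the bound $\cE\|\log|f|\|_p^p\le(Cp)^{6p}$, obtained for
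Rademacher series in~\cite{NNS1}. It is also shown there that $6$ cannot be
replaced by a number less than $2$. We prove that, for every admissible $\xi$ of
finite variance,
\begin{equation}\label{eq:logint}
\cE\bigl\|\log|f|\bigr\|_p^p\le(Cp)^{2p}\quad(p\ge1),\qquad
\cP\bigl\{\bigl\|\log|f|\bigr\|_1>\la\bigr\}\le Ce^{-c\la}\quad(\la>0),
\end{equation}
with constants depending only on the law of $\xi$. Both bounds are sharp. Indeed,
if $b_k$ is proportional to $\binom nk$, then with probability $2^{-n}$ the
Rademacher series $f$ is a multiple of $(1+e^{\ii\theta})^n$. In that case
$\avg{\log|f|}\le-cn$, and $\log|f|\le-n^2$ on an arc of length $e^{-n}$. It is
the second bound in~\eqref{eq:logint} that determines the optimal error term
in~\eqref{eq:NNS}.

\subsection{The number of zeroes in large disks}

A \emph{gauge} is a positive non-decreasing function $\psi$ on $[0,\infty)$. We
use two conditions:
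\[
{\rm(A)}\quad\int_1^\infty\frac{\log t}{\psi(t)^2}\dd t<\infty,
\qquad\qquad
{\rm(B)}\quad\int_1^\infty\frac{{\rm d}t}{\psi(t)^2}<\infty .
\]
For instance, $\sqrt t\,\log t\,(\log\log t)^{\beta}$ satisfies (A), and
$\sqrt{t\log t}\,(\log\log t)^{\beta}$ satisfies (B), exactly when
$\beta>\frac12$. The sets $E$ in Theorems~\ref{thm1} and~\ref{thm2} depend only on
$\{|a_k|\}$, on $\psi$, and on the law of $\xi$.

\begin{theorem}\label{thm1}
Let $\xi$ be admissible.

\smallskip\noindent{\rm(i)} If $\psi$ satisfies {\rm(A)}, then there is a set $E$
of finite logarithmic length such that, almost surely,
\[
|n_F(r)-s_F(r)|\le\psi(s_F(r)),\qquad r\in[r_0(\omega),\infty)\setminus E .
\]

\noindent{\rm(ii)} If $\psi$ satisfies {\rm(B)} and $\cE|\xi|^2<\infty$, then there
is a set $E$ of finite logarithmic length such that
\[
\cE|n_F(r)-s_F(r)|\le\psi(s_F(r)),\qquad r\in[1,\infty)\setminus E .
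\]
Moreover, the random set $\{r\ge1\colon|n_F(r)-s_F(r)|>\psi(s_F(r))\}$ almost surely
has finite logarithmic length.
\end{theorem}

\subsection{The arguments of the zeroes}

For a function $\phi$ on $\bT$, let $n_F(r,\phi)$ be the sum of $\phi(\arg\zeta)$
over the zeroes $\zeta$ of $F$ with $0<|\zeta|\le r$. When $\phi$ is the indicator
of an arc $I$, we write $n_F(r,I)$.

\begin{theorem}\label{thm2}
Let $\xi$ be admissible, let $\cE|\xi|^2<\infty$, and let $\psi$ satisfy {\rm(A)}.
There is a set $E$ of finite logarithmic length with the following properties.

\smallskip\noindent{\rm(i)} Almost surely, for every $q>1$, every
$r\in[r_0(\omega,q),\infty)\setminus E$, and every absolutely continuous
$\phi\colon\bT\to[0,1]$,
\[
|n_F(r,\phi)-\cE n_F(r,\phi)|\le(1+\|\phi'\|_q)\,\psi(s_F(r)).
\]

\noindent{\rm(ii)} For every $q>1$, every $r\in[1,\infty)\setminus E$, and every
$C^2$-function $\phi\colon\bT\to[0,1]$,
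\[
\cE|n_F(r,\phi)-\avg\phi s_F(r)|\le\psi(s_F(r))+C(q)\|\phi''\|_q\log r .
\]
For this part, condition {\rm(B)} is enough.

\smallskip\noindent{\rm(iii)} If $\cE\xi=0$, then almost surely, for every
$r\in[r_0(\omega),\infty)\setminus E$ and every arc $I\subset\bT$,
\[
\Bigl|n_F(r,I)-\frac{|I|}{2\pi}s_F(r)\Bigr|\le\psi(s_F(r))+C\sqrt{s_F(r)\log r}.
\]
\end{theorem}

In~\cite[Theorem~2]{NNS2}, the bound corresponding to (i) is of order
$(1+\|\phi''\|_q)(s_F^\gamma+\log^\gamma r)$. Besides lowering $s_F^\gamma$ to
$\psi(s_F)$, we save one derivative and remove the term $\log^\gamma r$. Thus (i) is
informative however slowly $F$ grows. For sectors, smoothing the results
of~\cite{NNS2} gives the error $s_F^{3/4+\e}+(s_F\log r)^{1/2+\e}$, to be compared
with (iii). We do not know whether (i) remains true for indicators of arcs, with a
constant in place of $\|\phi'\|_q$.

\subsection{Relation to earlier work}

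The subject goes back to Littlewood and Offord~\cite{LO}. They treated Rademacher
series of finite positive order, and Offord~\cite{Of} later allowed general
independent coefficients. As explained in~\cite{NNS2}, their bounds do not give the
leading term of the counting function. For estimates of the integrated counting
functions, see~\cite{MF,LWYY}. When $\{|a_k|\}$ is regular, general coefficients
were studied by Kabluchko and Zaporozhets~\cite{KZ} and by Benatar, Borichev and
Sodin~\cite{BBS}. For Kac polynomials, much finer results are known; see
Kawada~\cite{Ka}, whose proof of the radial law uses~\cite{NNS1}. For complex
Gaussian coefficients, the estimate of the mean in Theorem~\ref{thm1}(ii) also
follows from the variance bound of Kiro and Nishry~\cite{KN}.

We take three ideas from~\cite{NNS2}: the Jensen formula with an angular weight,
interpolation between radii defined through $s_F$, and the use of central groups of
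terms to create independence. Nazarov's version of Tur\'an's lemma is also the basic
tool of~\cite{NNS1}, where it drives an iterative spreading argument. We apply it
instead to the difference of two realizations of the series, and no iteration is
needed.

\subsection{Sharpness}

The last theorem shows that the two integral conditions, the admissibility
assumption, and the term $\sqrt{s_F\log r}$ are all needed.

\begin{theorem}\label{thm3}
{\rm(i)} If a gauge $\psi$ violates {\rm(A)}, there is a Rademacher series $F$ with
the following property. For every non-random $E$ of finite logarithmic length, almost
surely $|n_F(r)-s_F(r)|>\psi(s_F(r))$ for some arbitrarily large $r\notin E$.

\smallskip\noindent{\rm(ii)} If $\psi$ violates {\rm(B)}, there are a Rademacher
series and a set of infinite logarithmic length on which $|n_F-s_F|>\psi(s_F)$ for
every choice of the signs.

\smallskip\noindent{\rm(iii)} If $\xi\not\equiv0$ is not admissible, then the
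conclusion of Theorem~\ref{thm1}{\rm(i)} fails for some $\psi$ satisfying {\rm(A)}
and some $\{a_k\}$ for which $F$ is almost surely entire.

\smallskip\noindent{\rm(iv)} For every $\kappa\ge1$, there is a Rademacher series
with $s_F(r)\asymp\log^\kappa r$ which, almost surely, has at least
$c(\kappa)\sqrt{s_F(r)\log r}$ zeroes on the segment $[1,r]$ for all large $r$.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item[$\diamond$] $C$ and $c$ are positive constants that depend only on the law of
$\xi$ and on the parameters shown in brackets.
\item[$\diamond$] $m_I$ is the normalized Lebesgue measure on an arc $I$, and
$m=m_{\bT}$.
\item[$\diamond$] $\overline Y=Y-\cE Y$. For a random function $Y$ on $\bT$, we put
$\tn Y_p=(\cE\|Y\|_p^p)^{1/p}$.
\item[$\diamond$] We work in the variable $x=\log r$, so that logarithmic length
becomes length. We write
\begin{gather*}
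S(x)=\log\sigma_F(e^x),\qquad s(x)=S'(x),\qquad n(x,\phi)=n_F(e^x,\phi),\\
u(x,\theta)=\log|F(e^{x+\ii\theta})|,\qquad X_x(\theta)=u(x,\theta)-S(x).
\end{gather*}
The function $s$ is positive and continuous, and increases strictly to $\infty$.
\item[$\diamond$] Following Rosenbloom~\cite{Ro}, we view the weights
$w_k(x)=|a_k|^2e^{2kx-2S(x)}$ as a probability distribution with mean $s(x)$. They
satisfy
\begin{equation}\label{eq:w}
w_k(x)=w_k(y)\exp\Bigl(-2\int_x^y(k-s(t))\dd t\Bigr).
\end{equation}
Note that $X_x=\log|f|$, where $f$ has the form~\eqref{eq:f} with $|b_k|^2=w_k(x)$.
\end{itemize}

\subsection{Normalization of the gauge}\label{sec:norm}

Conditions (A) and (B) are unchanged when $\psi$ is multiplied by a constant. So it
is enough to prove Theorems~\ref{thm1} and~\ref{thm2} with $10\psi$ in place of
$\psi$. By monotonicity, (B) implies $\sqrt t=o(\psi(t))$, and (A) implies
$\sqrt{t\log t}=o(\psi(t))$.

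\begin{lemma}\label{lem:gauge}
Let $\psi$ be a gauge with $\psi(t)\ge\sqrt t\ge3$ for $t\ge t_1$. Let $\{t_j\}$
satisfy $\psi_j\le t_{j+1}-t_j\le M\psi_j$, where $\psi_j=\psi(t_j)$ and $M$ is a
constant. Then {\rm(A)} is equivalent to $\sum\psi_j^{-1}\log\psi_j<\infty$, and
{\rm(B)} is equivalent to $\sum\psi_j^{-1}<\infty$. The indices with
$\psi_{j+1}>2\psi_j$ always make a finite contribution to both series.
\end{lemma}

\begin{proof}
Along the indices in the last assertion, $\psi_j$ grows at least geometrically. This
proves that assertion. Condition (A) is equivalent to
$\int^\infty\psi^{-2}\log\psi<\infty$, because $\log t\le2\log\psi$ and
$\psi^{-2}\log\psi\le(\psi^{-2}+t^{-2})\log t$. Finally, let $h(v)$ be either
$v^{-2}\log v$ or $v^{-2}$. Then
\[
\psi_jh(\psi_{j+1})\le\int_{t_j}^{t_{j+1}}h(\psi(t))\dd t\le M\psi_jh(\psi_j),
\]
and $h(\psi_{j+1})\ge\frac14h(\psi_j)$ whenever $\psi_{j+1}\le2\psi_j$.
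\end{proof}

\subsection{Main tools}

The first tool is the Tur\'an--Nazarov inequality~\cite[Chapter~I]{Na}. If $P$ is a
trigonometric polynomial with at most $n$ non-zero terms and $A$ is a subset of
positive measure of an arc $I$, then $\max_I|P|\le(C_0/m_I(A))^{n-1}\sup_A|P|$,
where $C_0$ is a numerical constant. Consequently,
\begin{equation}\label{eq:TN}
m_I\bigl\{|P|<e^{-nt}\|P\|_{L^2(m_I)}\bigr\}\le C_0e^{-t},\qquad t\in\bR .
\end{equation}

The second tool is the Kolmogorov--Rogozin inequality~\cite[Chapter~III]{Pe}. Put
$\mathcal Q(Y,h)=\sup_y\cP\{y\le Y\le y+h\}$. For finitely many independent real
random variables $Y_k$ and numbers $0<h_k\le h$, it states that
\begin{equation}\label{eq:KR}
\mathcal Q\Bigl(\sum Y_k,h\Bigr)\le
Ch\Bigl(\sum h_k^2\bigl(1-\mathcal Q(Y_k,h_k)\bigr)\Bigr)^{-1/2}.
\end{equation}

The third tool is a variant of the Jensen-type formula of~\cite[Lemma~2]{NNS2}. For
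$y\ge1$ and $\delta>0$, let $\chi_{y,\delta}$ be the continuous function that equals
$1$ on $[1,y]$, vanishes outside $[0,y+\delta]$, and is linear on the two remaining
intervals. Put
\[
Q_{y,\delta}(\phi)=\int\chi_{y,\delta}(x)\avg{\phi''X_x}\dd x,\qquad
Z=n_F(e)+s_F(e)+\|X_0\|_1+\|X_1\|_1 .
\]

\begin{lemma}\label{lem:Jensen}
For every $C^2$-function $\phi\colon\bT\to[0,1]$,
\[
\Bigl|\frac1\delta\int_y^{y+\delta}\bigl[n(x,\phi)-\avg\phi s(x)\bigr]\dd x
-Q_{y,\delta}(\phi)\Bigr|\le\frac{\|X_y\|_1+\|X_{y+\delta}\|_1}\delta+Z .
\]
\end{lemma}

\begin{proof}
On the cylinder $\bR\times\bT$, the measure $\frac1{2\pi}\Delta u$ counts the zeroes.
Hence, in the sense of distributions,
\[
\frac{\rm d}{{\rm d}x}\bigl[n(x,\phi)-\avg\phi s(x)\bigr]
=\frac{{\rm d}^2}{{\rm d}x^2}\avg{\phi X_x}+\avg{\phi''X_x}.
\]
Since $x\mapsto\avg{\phi X_x}$ is continuous, we may test this identity against
$\chi_{y,\delta}$. We find that the expression under the modulus sign equals
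\[
\frac1\delta\avg{\phi\,(X_{y+\delta}-X_y)}-\avg{\phi\,(X_1-X_0)}
+\int_0^1\bigl[n(x,\phi)-\avg\phi s(x)\bigr]\dd x .\qedhere
\]
\end{proof}

\section{A Tur\'an-type inequality for random Fourier series}

In this section $f$ is the series~\eqref{eq:f}. The next theorem should be compared
with~\eqref{eq:TN}. The number of terms is replaced by $N+t$, where $N$ is random and
has an exponential tail.

\begin{theorem}\label{thm4}
Let $\xi$ be non-constant and let $\cE|\xi|^2<\infty$. Suppose that either $I=\bT$,
or $I$ is an arbitrary arc and $\cE\xi=0$. Then there is a random variable $N\ge1$
with $\cP\{N>n\}\le Ce^{-cn}$ such that
\[
m_I\bigl\{|f|<e^{-7t(N+t)}\|f\|_{L^2(m_I)}\bigr\}\le Ce^{-ct},\qquad t=1,2,\dots
\]
The constants depend neither on $\{b_k\}$ nor on $I$.
\end{theorem}

We write $\|\cdot\|$ for the norm in $L^2(m_I)$ and put $v_k=b_ke^{\ii k\theta}$.
Since $\xi$ is not constant, we can fix $\e\in(0,1)$ such that
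\begin{equation}\label{eq:eps}
\cP\{|\xi-z|\le\e\}\le1-\e\qquad\text{for all }z\in\bC .
\end{equation}

\subsection{Varying $n$ coefficients}

\begin{lemma}\label{lem:pair}
Let $K$ be a set of $n$ indices and let $d>0$. Suppose that
\begin{equation}\label{eq:indep}
\Bigl\|\sum_{k\in K}z_kv_k\Bigr\|\ge d\max_{k\in K}|z_k|,\qquad z\in\bC^K .
\end{equation}
Then, outside an event of probability at most $Ce^{-cn}$,
\[
m_I\{|f|<de^{-nt}\}\le Ce^{-ct},\qquad t=1,\dots,n .
\]
Here the only property of the law of $\xi$ that is used is~\eqref{eq:eps}.
\end{lemma}

\begin{proof}
Condition on the $\xi_k$ with $k\notin K$, and let $g$ be the corresponding part of
$f$. Fix $t$. For $z\in\bC^K$, put
\[
A_z=\Bigl\{\theta\in I\colon\Bigl|g+\sum_{k\in K}z_kv_k\Bigr|<de^{-nt}\Bigr\}.
\]
Call $z$ and $z'$ \emph{separated} if $\max|z_k-z_k'|>\e$. In that case the polynomial
$P=\sum(z_k-z'_k)v_k$ satisfies $\|P\|\ge\e d$, while $|P|<2de^{-nt}$ on
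$A_z\cap A_{z'}$. By~\eqref{eq:TN}, $m_I(A_z\cap A_{z'})\le C_1e^{-t}$ with
$C_1=2C_0/\e$.

Put $a=(2C_1e^{-t})^{1/2}$, and call $z$ \emph{bad} if $m_I(A_z)\ge a$. Given $L$
pairwise separated bad vectors, shrink their sets $A_z$ to measure exactly $a$, and
apply the Cauchy--Schwarz inequality to the sum of the indicators. This gives
$(La)^2\le La+\frac12L^2a^2$, that is, $L\le2/a$. Hence all bad vectors lie in at most
$2/a$ closed polydisks of radius $\e$. By~\eqref{eq:eps}, the vector
$(\xi_k)_{k\in K}$ is bad with probability at most $Ce^{t/2-\e n}$.

The sum of these probabilities over $1\le t\le\e n$ is at most $Ce^{-\e n/2}$. This
settles the range $t\le\e n$. Since the sets decrease as $t$ grows, for
$\e n<t\le n$ we get the bound $Ce^{-\e n/2}\le Ce^{-\e t/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm4}}

It is enough to show that for each $n\ge1$, outside an event of probability at most
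$Ce^{-cn}$,
\begin{equation}\label{eq:level}
m_I\{|f|<e^{-7nt}\|f\|\}\le Ce^{-ct},\qquad t=1,\dots,n .
\end{equation}
Indeed, we then let $N$ be the least positive integer such that~\eqref{eq:level}
holds for all $n\ge N$, and use $n=\max(N,t)$. If at most $n$ of the $b_k$ are
non-zero, then~\eqref{eq:level} follows from~\eqref{eq:TN}. So we assume that there
are more.

\subsubsection{Choosing the coefficients}
As in Auerbach's lemma, choose $n$ vectors $v_k$, $k\in K$, with the largest Gram
determinant in $L^2(m_I)$. The maximum exists because $b_k\to0$. It is positive
because distinct exponentials are linearly independent on $I$. Let $d$ be the least
distance from one of the chosen vectors to the span of the other $n-1$.
Then~\eqref{eq:indep} holds.

Let $\Pi$ be the orthogonal projection onto the span of the chosen vectors, and put
\[
c_k=\|v_k-\Pi v_k\|,\qquad \tau^2=\sum_kc_k^2,\qquad \rho=\max(d,\tau).
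\]
Clearly, $c_k\le|b_k|$. Also $c_k\le d$. Otherwise, substituting $v_k$ for the chosen
vector at which $d$ is attained would increase the determinant.

We have $\cE\|f-\Pi f\|^2=\tau^2\,\cE|\xi|^2$. If $\cE\xi=0$, this follows from
independence. If $I=\bT$, it follows from the orthogonality of the vectors
$v_k-\Pi v_k$. So, outside an event of probability $Ce^{-2n}$,
\begin{equation}\label{eq:tail}
\|f-\Pi f\|\le e^n\rho .
\end{equation}

\subsubsection{Values much smaller than $\rho$}
We claim that, outside an event of probability $Ce^{-cn}$,
\begin{equation}\label{eq:rho}
m_I\{|f|<e^{-2nt}\rho\}\le Ce^{-ct},\qquad t=1,\dots,n .
\end{equation}
If $\tau\le e^nd$, then $e^{-2nt}\rho\le de^{-nt}$, and Lemma~\ref{lem:pair} applies.

Suppose that $\tau>e^nd$, and fix $\theta$. By~\eqref{eq:eps}, for each $k$ with
$c_k>0$, either the real or the imaginary part $Y_k$ of $\xi_kv_k(\theta)$ satisfies
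$\mathcal Q(Y_k,\e|b_k|)\le1-\e/2$. Choose a finite set of indices for which the same
part works and for which $\sum c_k^2\ge\tau^2/3$. Condition on the other
coefficients, and apply~\eqref{eq:KR} with $h_k=\e c_k$ and $h=2e^{-n}\tau$. We get
$\cP\{|f(\theta)|<e^{-n}\rho\}\le Ce^{-n}$ for almost every $\theta$. By Fubini's
theorem and Markov's inequality, $m_I\{|f|<e^{-n}\rho\}\le e^{-n/2}$ outside an event
of probability $Ce^{-n/2}$. This implies~\eqref{eq:rho}.

\subsubsection{Conclusion}
Assume~\eqref{eq:tail} and~\eqref{eq:rho}, and fix $t\in\{1,\dots,n\}$. If
$\|f\|\le e^{5nt}\rho$, then~\eqref{eq:rho} gives~\eqref{eq:level}. Otherwise,
$\|f-\Pi f\|\le e^{-4nt}\|f\|$. Then $\|\Pi f\|\ge\frac12\|f\|$, and
$|f-\Pi f|\le e^{-3nt}\|f\|$ outside a set of measure at most $e^{-2nt}$. Outside that
set, the inequality $|f|<e^{-7nt}\|f\|$ implies
\[
|\Pi f|<4e^{-3nt}\|\Pi f\|\le e^{-nt}\|\Pi f\| .
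\]
Since $\Pi f$ has at most $n$ terms, \eqref{eq:TN} completes the proof.\hfill$\Box$

\subsection{Logarithmic integrability}

Suppose in addition that $\xi$ is admissible, so that $f\not\equiv0$ almost surely.
Theorem~\ref{thm4} and the trivial bound $m_I\{|f|>e^t\|f\|\}\le e^{-2t}$ give
\begin{equation}\label{eq:local}
\bigl\|\log|f|-\log\|f\|\,\bigr\|_{L^p(m_I)}\le Cp\,(N+p),\qquad p\ge1 .
\end{equation}
For $I=\bT$ we have $\|f\|^2=\sum|b_k|^2|\xi_k|^2$. Hence $\cE\|f\|^2=\cE|\xi|^2$ and,
by convexity, $\cE\|f\|^{-\alpha}\le\cE|\xi|^{-\alpha}$. Thus $\log\|f\|$ has
exponential tails, and both estimates~\eqref{eq:logint} follow from~\eqref{eq:local}.

When the variance is infinite, we use the following substitute.

\begin{lemma}\label{lem:heavy}
Let $\xi$ be admissible, and let $n\ge1$ be an integer with
$\sum|b_k|^{\alpha/2}\le e^n$. Then $\cP\{\|\log|f|\|_1>Cn\}\le Ce^{-cn}$.
\end{lemma}

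\begin{proof}
Let $P$ be the part of $f$ corresponding to the $n$ largest $|b_k|$, and let $d\ge0$ be
the least of these $n$ numbers. Then~\eqref{eq:indep} holds with $I=\bT$. Since
$\alpha\le1$, we have
\[
\cE\|f-P\|_\infty^\alpha\le Cd^{\alpha/2}e^n,\qquad
\cE\|f\|_\infty^\alpha\le Ce^n,\qquad \max|b_k|\ge e^{-n}.
\]
So, outside an event of probability $Ce^{-cn}$,
\[
\|f-P\|_\infty\le e^{2n/\alpha}\sqrt d,\qquad \|f\|_\infty\le e^{2n/\alpha},\qquad
\|P\|_2\ge e^{-2n}.
\]
Put $B=4+2/\alpha$, and let $t\in\{1,\dots,n\}$. If $d\ge e^{-2Bnt}$, we use
Lemma~\ref{lem:pair}. Otherwise, $\|f-P\|_\infty\le e^{-4nt}$. Then $|f|<e^{-2Bnt}$
implies $|P|<2e^{-4nt}\le e^{-nt}\|P\|_2$, and we use~\eqref{eq:TN}. Thus, outside an
event of probability $Ce^{-cn}$, we have $m\{|f|<e^{-2Bnt}\}\le Ce^{-ct}$ for
$t=1,\dots,n$.

The same is true with $n$ replaced by any larger integer. Discarding all these events,
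we get $m\{\log|f|<-2Bt(n+t)\}\le Ce^{-ct}$ for every integer $t\ge1$. Together with
the bound for $\|f\|_\infty$, this proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec:thm1}

\subsection{Interpolation points}

Let $\psi$ satisfy (B). Take $t_1\ge s(1)$ so large that $\psi(t)\ge\sqrt t\ge3$ for
$t\ge t_1$. Define $t_j$, $\psi_j$ and $y_j$ by
\[
\psi_j=\psi(t_j),\qquad t_{j+1}=t_j+\psi_j,\qquad s(y_j)=t_j .
\]
Then $\psi_j^2\ge t_j\ge j$ and $t_{j+1}\le2\psi_j^2$. Let $R_j(\delta)$ be the sum of
$\|X_y\|_1$ over the four points $y=y_j$, $y_j+\delta$, $y_{j+1}-2\delta$,
$y_{j+1}-\delta$.

\begin{claim}\label{cl:interp}
If $y_j+\delta\le x\le y_{j+1}-2\delta$, then for every $C^2$-function
$\phi\colon\bT\to[0,1]$,
\[
\bigl|n(x,\phi)-\avg\phi s(x)-Q_{y_j,\delta}(\phi)\bigr|
\le\psi_j+\frac{2R_j(\delta)}\delta+Z .
\]
\end{claim}

\begin{proof}
Let $n^-(\phi)$ and $n^+(\phi)$ be the means of $n(\cdot,\phi)$ over
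$[y_j,y_j+\delta]$ and over $[y_{j+1}-2\delta,y_{j+1}-\delta]$. Both $n(\cdot,\phi)$
and $n(\cdot,1-\phi)$ are non-decreasing. Hence, by the classical Jensen formula,
\[
0\le n(x,\phi)-n^-(\phi)\le n^+(1)-n^-(1)\le\psi_j+R_j(\delta)/\delta .
\]
Now apply Lemma~\ref{lem:Jensen} to $n^-(\phi)$, noting that the mean of $s$ over
$[y_j,y_j+\delta]$ lies between $s(x)-\psi_j$ and $s(x)$.
\end{proof}

For Theorem~\ref{thm1} we take $\phi=1$. Then $Q_{y_j,\delta}(\phi)=0$, and
$n_F(r)-n_F(r,1)$ is almost surely a non-random constant. Note also that
$\psi_j\le\psi(s(x))$ for $x\ge y_j$.

\subsection{The almost sure bound}\label{sec:as}

Assume (A). Put $\delta_j=B\psi_j^{-1}\log\psi_j$, with a constant $B\ge1$ to be
chosen. The exceptional set is the complement in $[0,\infty)$ of the union of the
intervals
\[
\Delta_j=[y_j+\delta_j,\,y_{j+1}-2\delta_j].
\]
It has finite length by Lemma~\ref{lem:gauge}. From now on, we consider only those $j$
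for which $\Delta_j$ is non-empty.

Let $y$ be one of the four points in $R_j(\delta_j)$. Since $y+\delta_j\le y_{j+1}$,
\eqref{eq:w} gives $w_k(y)\le e^{-2\delta_j(k-t_{j+1})}$ for $k\ge t_{j+1}$. Therefore
\[
\sum_kw_k(y)^{\alpha/4}\le t_{j+1}+2+\frac2{\alpha\delta_j}\le C\psi_j^2,
\]
with $C$ independent of $B$. Apply Lemma~\ref{lem:heavy}, taking for $n$ the integer
part of a large multiple of $\log\psi_j$. If $B$ is large enough, we get
\[
\cP\{R_j(\delta_j)>B\log\psi_j\}\le C\psi_j^{-4}\le Cj^{-2}.
\]
By the Borel--Cantelli lemma and Claim~\ref{cl:interp}, almost surely, for all large
$j$, all $x\in\Delta_j$, and all $C^2$-functions $\phi\colon\bT\to[0,1]$,
\begin{equation}\label{eq:as}
\bigl|n(x,\phi)-\avg\phi s(x)-Q_{y_j,\delta_j}(\phi)\bigr|\le4\psi_j .
\end{equation}
This proves part (i).

\subsection{The mean, and the random exceptional set}

Assume (B) and $\cE|\xi|^2<\infty$. By~\eqref{eq:logint}, $\cE R_j(\delta)\le C_2$ for
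some constant $C_2$. Also $\cE Z<\infty$, since Jensen's formula gives
$n_F(e)\le s(2)+\|X_1\|_1+\|X_2\|_1$. Hence, for large $j$, for
$\delta\ge C_2/\psi_j$, and for $y_j+\delta\le x\le y_{j+1}-2\delta$,
\begin{equation}\label{eq:mean}
\cE\bigl|n(x,\phi)-\avg\phi s(x)-Q_{y_j,\delta}(\phi)\bigr|\le4\psi_j .
\end{equation}
Since $\sum1/\psi_j<\infty$, the choice $\delta=C_2/\psi_j$ gives the first assertion
of part (ii).

For $x\in(y_j,y_{j+1})$, let $\delta(x)$ be half the distance from $x$ to
$\{y_j,y_{j+1}\}$. By~\eqref{eq:logint},
\[
\int_{y_j}^{y_{j+1}}\cP\{R_j(\delta(x))>\psi_j\delta(x)\}\dd x
\le C\int_{y_j}^{y_{j+1}}e^{-c\psi_j\delta(x)}\dd x\le\frac C{\psi_j}.
\]
So, almost surely, the set of all $x$ at which this event occurs has finite length. For
the remaining large $x$, the right-hand side in Claim~\ref{cl:interp}, with
$\delta=\delta(x)$, is at most $4\psi_j$. This proves the second assertion.\hfill$\Box$

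\section{Several lemmas}

In this section and the next one, $\xi$ is admissible, $\cE|\xi|^2<\infty$, and
$2\le p<\infty$. An integration by parts in $\theta$ expresses $Q_{y,\delta}$ through
integrals of $\partial_\theta u$ in $x$. Up to sign, these are the increments of
$\arg F$ along radial segments. We need to bound them, and to show that they change
little when the small terms of $F$ are dropped.

\begin{lemma}\label{lem:stab}
Let $f_K$ be the part of the series~\eqref{eq:f} with indices in a set $K$. If
$\sum_{k\notin K}|b_k|^2\le e^{-\tau}$ with $\tau\ge1$, then for every $A>0$,
\[
\tn{\log|f|-\log|f_K|}_p\le C(p,A)\tau^{-A}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:logint}, $Y=|\log|f||+|\log|f_K||$ satisfies $\tn Y_b\le C(b)$ for all
$b\ge1$. Where $Y\le\tau/4$, the difference of the logarithms is at most
$e^{\tau/4}|f-f_K|$ in modulus, and $\tn{f-f_K}_2\le Ce^{-\tau/2}$. The integral of $Y$
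over $\{Y>\tau/4\}$ with respect to $\cP\times m$ is at most $C(A)\tau^{-A}$. This
proves the estimate in $L^1$ for every $A$. It remains to interpolate between $L^1$ and
$L^{2p}$.
\end{proof}

For an interval $J$, let $3J$ be the concentric interval of triple length, and put
\[
[v]_p^p=\frac1{|3J|}\int_{3J}\|v(x,\cdot)\|_p^p\dd x .
\]

\begin{lemma}\label{lem:grad}
If $v_1$ and $v_2$ are subharmonic on $\bR\times\bT$, then
\[
\Bigl\|\int_J|\partial_\theta(v_1-v_2)|\dd x\Bigr\|_p
\le C\bigl([v_1]_p+[v_2]_p\bigr)^{1-\frac1{2p}}\,[v_1-v_2]_p^{\frac1{2p}} .
\]
\end{lemma}

\begin{proof}
Regard the functions as periodic in $\theta$, and the norms as averages over a period.
Both sides are then invariant under dilations of the plane, so we may assume that
$|J|=1$. Put $v=v_1-v_2$ and $V(\theta)=\int_J|\partial_\theta v|\dd x$. Let
$M=M(\theta_0)$ and $D=D(\theta_0)$ be the integrals of $|v_1|+|v_2|$ and of $|v|$ over
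$3J\times[\theta_0-2,\theta_0+2]$. Testing $\Delta v_1+\Delta v_2$ against a cutoff
function shows that $|\Delta v|$ has mass at most $CM$ in the $\frac12$-neighbourhood
of $J\times[\theta_0-1,\theta_0+1]$.

For $0<\eta\le\frac12$, let $\varrho_\eta$ be a standard radial mollifier supported in
the disk of radius $\eta$. Then
\[
v=v*\varrho_\eta+\Gamma_\eta*\Delta v,\qquad
\Gamma_\eta=\tfrac1{2\pi}\bigl(\log|\cdot|-\varrho_\eta*\log|\cdot|\bigr).
\]
The kernel $\Gamma_\eta$ is radial and supported in the same disk, and
$|\partial_\theta\Gamma_\eta(x,\theta)|\le|\theta|/(x^2+\theta^2)$. The integral of this
majorant in $x$ is at most $\pi$. Taking $\eta=\frac12$, we get $V\le CM$ almost
everywhere on $[\theta_0-1,\theta_0+1]$.

The $L^1$-norms of $\partial_\theta\varrho_\eta$ and $\partial_\theta\Gamma_\eta$ are at
most $C/\eta$ and $C\eta$. Hence the integral of $V$ over the same interval is at most
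$C(D/\eta+M\eta)$. Choose $\eta=\frac12\sqrt{D/M}$ (the case $D=0$ is trivial). The two
bounds together give
\[
\int_{\theta_0-1}^{\theta_0+1}V^p\dd\theta\le C^pM(\theta_0)^{p-\frac12}D(\theta_0)^{\frac12}.
\]
Average over $\theta_0$ and apply H\"older's inequality. The lemma follows, since
$\|M\|_p\le C([v_1]_p+[v_2]_p)$ and $\|D\|_p\le C[v]_p$.
\end{proof}

The \emph{chord} of $S$ over an interval $H$ is the affine function that agrees with
$S$ at the ends of $H$. For $g\ge1$, we call $H$ \emph{$g$-flat} if $S$ differs from
this chord by at most $1$ on the $1/g$-neighbourhood $H^*$ of $H$. For a set $K$ of
indices, put $u_K=\log|\sum_{k\in K}\xi_ka_ke^{k(x+\ii\theta)}|$. The bounds in the next
lemma do not depend on the length of $H$.

\begin{lemma}\label{lem:flat}
If $H$ is $g$-flat, then
\[
\Tn{\int_H|\partial_\theta u|\dd x}_p\le C(p)\log(2g).
\]
If, in addition, $\sum_{k\notin K}w_k\le e^{-\tau}$ on $H^*$ with $\tau\ge1$, then
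\[
\Tn{\int_H|\partial_\theta(u-u_K)|\dd x}_p\le C(p)\,\tau^{-2}\log(2g).
\]
\end{lemma}

\begin{proof}
Let $H=[a,b]$, let $L$ be the chord, and let $\nu$ be an integer nearest to its slope.
For $x\in H$ and $k>\nu$, flatness gives $\int_x^b(k-s)\ge\frac12(b-x)-1$. Similarly,
$\int_a^x(s-k)\ge\frac12(x-a)-1$ for $k<\nu$. By~\eqref{eq:w},
\begin{equation}\label{eq:dom}
\sum_{k\ne\nu}w_k(x)\le2e^{2-\min(x-a,\,b-x)},\qquad x\in H.
\end{equation}

Starting from each end of $H$, mark off consecutive intervals of lengths
$\min(2^h/g,1)$, $h=0,1,\dots$, cutting the last one at the midpoint of $H$. Each of
these intervals $J$ satisfies $3J\subset H^*$. At most $C\log(2g)$ of them are shorter
than $1$, and to these we assign the rank $i=1$. The unit intervals in each half of $H$
get the ranks $i=1,2,\dots$, counted from the corresponding end of $H$.

We claim that for each $J$ of rank $i$ there is a random affine function $L_J(x)$ with
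\begin{equation}\label{eq:rank}
\bigl(\cE[u-L_J]_p^p\bigr)^{1/p}+\bigl(\cE[u_K-L_J]_p^p\bigr)^{1/p}\le C(p)\,i^{-4}.
\end{equation}
(For the first assertion of the lemma, let $K$ contain all indices.) If $i<10$, take
$L_J=L$ and use~\eqref{eq:logint}. If $i\ge10$, then~\eqref{eq:dom} gives
$w_\nu\ge1-2e^{4-i}\ge1-e^{-i/2}$ on $3J$. In particular, $\nu\in K$. Take
$L_J=\log|\xi_\nu a_\nu|+\nu x$. Lemma~\ref{lem:stab} lets us compare the $\nu$-th term
with the whole series, and also with the renormalized sum over $K$. This
gives~\eqref{eq:rank}.

Lemma~\ref{lem:grad}, with $v_1=u-L_J$ and $v_2=0$, shows that $J$ contributes at most
$C(p)i^{-4}$ to the first norm. Next, $(\cE[u-u_K]_p^p)^{1/p}\le C(p)\tau^{-4p}$ by
Lemma~\ref{lem:stab}. Apply Lemma~\ref{lem:grad} with $v_1=u-L_J$ and $v_2=u_K-L_J$,
followed by H\"older's inequality. We see that $J$ contributes at most
$C(p)i^{-2}\tau^{-2}$ to the second norm. Summation over $J$ finishes the proof.
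\end{proof}

\section{Proof of Theorem~\ref{thm2}}

We keep the notation of Section~\ref{sec:thm1}.

\subsection{The mean estimate}

Let $q'$ be the exponent conjugate to $q$. For $y_j+\delta\le x$, \eqref{eq:logint} gives
\[
\cE|Q_{y_j,\delta}(\phi)|\le\|\phi''\|_q\int_0^x\cE\|X_y\|_{q'}\dd y
\le C(q)\|\phi''\|_q\,x .
\]
Together with~\eqref{eq:mean}, this proves part (ii) under condition (B).

From now on we assume (A), and we use $\delta_j$ and $\Delta_j$ from
Section~\ref{sec:as}. Integrating by parts, we get
\begin{equation}\label{eq:Y}
Q_j(\phi):=Q_{y_j,\delta_j}(\phi)=-\avg{\phi'Y_j},\qquad
Y_j(\theta)=\int\chi_{y_j,\delta_j}(x)\,\partial_\theta u(x,\theta)\dd x .
\end{equation}
To estimate $\overline Y_j$, we cut the half-line into cells adapted to $S$, whose
contributions are almost independent.

\subsection{Cells}

Put $x_0=0$. Choose $x_{l+1}>x_l$ so that the maximal deviation of $S$ from its chord
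on the \emph{cell} $J_l=[x_l,x_{l+1}]$ equals $1$. This is possible because
$s\to\infty$. Put $s_l=s(x_l)$ for $l\ge0$. For $l<0$, put $s_l=-1$ and $x_l=-\infty$.
Since $S$ lies above its tangents at $x_l$ and $x_{l+1}$,
\begin{equation}\label{eq:cell}
\int_{J_l}(s-s_l)\ge1,\qquad\int_{J_l}(s_{l+1}-s)\ge1 .
\end{equation}
In particular, $|J_l|(s_{l+1}-s_l)\ge1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:count}
\#\{l\colon J_l\subset[a,b]\}\le\sqrt{(b-a)(s(b)-s(a))},
\end{equation}
and so $x_l\to\infty$.

For integers $\tau\ge0$, define the central groups
\[
K(l,\tau)=\{k\ge0\colon s_{l-1-\tau}<k<s_{l+2+\tau}\}.
\]
Apply~\eqref{eq:w} with $y=x_{l+2+\tau}$ to the indices above the group, and with
$y=x_{l-1-\tau}$ to those below it, if there are any. By~\eqref{eq:cell},
\begin{equation}\label{eq:window}
\sum_{k\notin K(l,\tau)}w_k(x)\le
\begin{cases}2e^{-2\tau},&x\in[x_{l-1},x_{l+2}],\\ 2e^{-2\tau-2},&x\in J_l.\end{cases}
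\end{equation}

Put $g_l=s_{l+2}-s_{l-1}$. Then $g_l>1$. Otherwise, $K(l,0)$ would consist of a single
index $\nu$, with $w_\nu\ge1-2e^{-2}$ on $J_l$. Then
$0\le S(x)-\log|a_\nu|-\nu x<\frac14$ on $J_l$, contrary to the choice of $x_{l+1}$.

The cell $J_l$ is $g_l$-flat. Indeed, the neighbouring cells have length at least
$1/g_l$. So the $1/g_l$-neighbourhood of $J_l$ lies in $[x_{l-1},x_{l+2}]$, where $s$
differs from the slope of the chord by at most $g_l$.

\subsection{Summation over the cells}

Put $W_l=\int_{J_l}\partial_\theta u\dd x$ and $T_l=\sum_{i<l}\overline W_i$.

\begin{claim}\label{cl:sum}
For $0\le a<b$, we have $\tn{T_b-T_a}_p^2\le C(p)\sum_{a\le l<b}\log^2(2g_l)$.
\end{claim}

\begin{proof}
Put $W_{l,0}=0$, and $W_{l,\tau}=\int_{J_l}\partial_\theta u_{K(l,\tau)}\dd x$ for
$\tau\ge1$. Let $D_{l,\tau}=W_{l,\tau}-W_{l,\tau-1}$. By~\eqref{eq:window} and
Lemma~\ref{lem:flat},
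\[
W_l=\sum_{\tau\ge1}D_{l,\tau},\qquad \tn{D_{l,\tau}}_p\le C(p)\tau^{-2}\log(2g_l).
\]
The function $D_{l,\tau}$ depends only on the $\xi_k$ with $k\in K(l,\tau)$. These
groups are disjoint when $l$ runs over a residue class modulo $2\tau+3$.

For independent centered variables $U_l$, the Marcinkiewicz--Zygmund inequality says
that $\cE|\sum U_l|^p\le C(p)\,\cE(\sum U_l^2)^{p/2}$. Apply it to
$\overline D_{l,\tau}(\theta)$ within each class, integrate in $\theta$, and use the
triangle inequality in $L^{p/2}$. Adding the classes by the Cauchy--Schwarz inequality,
we obtain
\[
\Tn{\sum_{a\le l<b}\overline D_{l,\tau}}_p
\le C(p)\sqrt{2\tau+3}\;\tau^{-2}\Bigl(\sum_{a\le l<b}\log^2(2g_l)\Bigr)^{1/2}.
\]
The right-hand side is summable in $\tau$.
\end{proof}

\begin{claim}\label{cl:T}
Let $p\ge10$. Almost surely, for all large $l$,
\[
\|T_l\|_p\le\min\bigl\{\sqrt{s_{l+1}\log s_{l+1}},\ l^{2/3}\log s_{l+1}\bigr\}.
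\]
\end{claim}

\begin{proof}
For large $l$, Claim~\ref{cl:sum} gives $\tn{T_l}_p\le C(p)\sqrt l\,\log s_{l+1}$. So
the second bound fails with probability at most $C(p)l^{-p/6}$, and the Borel--Cantelli
lemma applies.

For the first bound we use M\'oricz's bisection argument~\cite{Mo}. Put
\[
G(a,b)=\sum_{a\le l<b}g_l,\qquad M(a,b)=\max_{a\le l\le b}\|T_l-T_a\|_p .
\]
By Claim~\ref{cl:sum}, $\tn{T_b-T_a}_p\le C_3\sqrt{G(a,b)}$ with $C_3=C_3(p)$. Given
$a<b$, choose $h\in[a,b)$ so that both $G(a,h)$ and $G(h+1,b)$ are at most
$\frac12G(a,b)$. Then
\[
M(a,b)\le\|T_{h+1}-T_a\|_p+\bigl(M(a,h)^p+M(h+1,b)^p\bigr)^{1/p}.
\]
Induction on $b-a$ now gives
\[
\bigl(\cE M(a,b)^p\bigr)^{1/p}\le C_3\bigl(1-2^{\frac1p-\frac12}\bigr)^{-1}\sqrt{G(a,b)} .
\]
Since $G(0,l)\le3(s_{l+1}+1)$, we have, for large integers $\nu$,
\[
\cP\Bigl\{\max_{l\colon s_{l+1}\le2^\nu}\|T_l\|_p>2^{\nu/2}\nu^{1/4}\Bigr\}\le C(p)\nu^{-p/4}.
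\]
Another application of the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{claim}\label{cl:Y}
Let $p\ge10$. Almost surely, for all large $j$ with non-empty $\Delta_j$,
\[
\|\overline Y_j\|_p\le\psi_j^{1/4}+\min\bigl\{\sqrt{t_j\log t_j},\ (t_jy_j)^{1/3}\log t_j\bigr\}.
\]
\end{claim}

\begin{proof}
Let $l$ be the largest index with $x_{l+1}\le y_j$. Then $s_{l+1}\le t_j$, and
$l\le\sqrt{t_jy_j}$ by~\eqref{eq:count}. So Claim~\ref{cl:T} bounds $\|T_l\|_p$ by the
minimum above.

The difference $Y_j-\sum_{i<l}W_i$ is at most, in modulus, the integral of
$|\partial_\theta u|$ over $[0,1]\cup[x_l,y_j+\delta_j]$. The first of these intervals
is covered by a fixed number of cells. By~\eqref{eq:count}, the cells cut the second one
into at most $3+\sqrt{\delta_j\psi_j}\le C\log\psi_j$ pieces.

Each piece is $g$-flat with $g=2\psi_j^2$. Indeed, on the piece itself the deviation of
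$S$ from the chord is at most $1$, because the piece lies in a cell. Since
$1/g\le\delta_j$, on its $1/g$-neighbourhood we have $0\le s\le t_{j+1}\le g$.

By Lemma~\ref{lem:flat}, $\tn{\overline Y_j-T_l}_p\le C(p)\log^2\psi_j$ for large $j$.
Since $\psi_j\ge\sqrt j$ and $p\ge10$, the probabilities
$\cP\{\|\overline Y_j-T_l\|_p>\psi_j^{1/4}\}$ are summable.
\end{proof}

\subsection{The fluctuations}

Given $q>1$, take an integer $p\ge\max(10,q')$. Recall that
$\sqrt{t\log t}=o(\psi(t))$. By~\eqref{eq:Y} and Claim~\ref{cl:Y}, almost surely, for
all large $j$ and all $C^2$-functions $\phi$,
\[
|Q_j(\phi)-\cE Q_j(\phi)|\le\|\phi'\|_q\|\overline Y_j\|_p\le\|\phi'\|_q\,\psi_j .
\]
Combine this with~\eqref{eq:as}, and with~\eqref{eq:mean} for $\delta=\delta_j$. For
$0\le\phi\le1$, we get
\[
|n(x,\phi)-\cE n(x,\phi)|\le(8+\|\phi'\|_q)\,\psi_j,\qquad x\in\Delta_j .
\]
An absolutely continuous $\phi$ is the uniform limit of its mollifications, and
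mollification does not increase $\|\phi'\|_q$. This proves part (i).

\subsection{Sectors}

Suppose that $\cE\xi=0$. Let $x\in\Delta_j$ with $j$ large, and put $s=s(x)$ and
$\eta=\sqrt{x/s}$. If $\eta>1$, then $s<\sqrt{sx}$, and the required bound follows from
Theorem~\ref{thm1}(i). So let $\eta\le1$.

Move both ends of the arc $I$ outwards, respectively inwards, by $\eta$. The result may
be $\bT$ or empty. Convolve the two indicators with a smooth probability density
$\varrho_\eta=\eta^{-1}\varrho(\cdot/\eta)$ supported in $[-\eta,\eta]$. We get functions
$0\le\phi_-\le\mathbf 1_I\le\phi_+\le1$ with
\[
\Bigl|\avg{\phi_\pm}-\frac{|I|}{2\pi}\Bigr|\le\eta,\qquad
\|\phi_\pm'\|_{10/9}\le C\eta^{-1/10}\le Cs^{1/20}.
\]

Each of $\phi_\pm''$ is either zero or a difference of two translates of
$\varrho_\eta'$. Such a translate is bounded by $C\eta^{-2}$, is supported on an arc of
length $2\eta$, and has mean zero. When integrating it against $X_y$, we may therefore
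subtract any constant from $X_y$. Estimate~\eqref{eq:local} on that arc, with $p=1$,
gives $\cE|\avg{\phi_\pm''X_y}|\le C/\eta$ for every $y$. Hence
\[
|\cE Q_j(\phi_\pm)|\le Cx/\eta=C\sqrt{sx}.
\]

By Claim~\ref{cl:Y} with $p=10$, almost surely, for all large $j$, and simultaneously
for all $I$ and all $x\in\Delta_j$,
\[
|Q_j(\phi_\pm)-\cE Q_j(\phi_\pm)|
\le Cs^{1/20}\bigl(\psi(s)^{1/4}+(sx)^{1/3}\log s\bigr)\le\psi(s)+\sqrt{sx}.
\]
Insert these bounds in~\eqref{eq:as}, and note that $\eta s=\sqrt{sx}$. We obtain
\[
\Bigl|n(x,\phi_\pm)-\frac{|I|}{2\pi}s\Bigr|\le5\psi(s)+C\sqrt{sx}.
\]
Since $n_F(e^x,I)$ lies between $n(x,\phi_-)$ and $n(x,\phi_+)$, part (iii)
follows.\hfill$\Box$

\section{Proof of Theorem~\ref{thm3}}

\subsection{Series built from isolated blocks}

Let $\la_1$ and $d_j,g_j$ ($j\ge1$) be positive integers, and put
$\la_{j+1}=\la_j+d_jg_j+1$. Given numbers $D_j\ge1$, put $c_1=0$ and
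$c_{j+1}=c_j+2D_j$. Let $\mu$ be a convex piecewise linear function with slope
$\la_{j+1}-1$ on $[c_j,c_j+D_j]$ and slope $\la_{j+1}$ on $[c_j+D_j,c_{j+1}]$. The
$j$-th block of coefficients is
\[
a_k=\binom{d_j}l e^{\mu(c_j)-kc_j},\qquad k=\la_j+lg_j,\quad0\le l\le d_j .
\]
All other coefficients are zero. The contribution of the $j$-th block to
$e^{-\mu(c_j)}z^{-\la_j}F(e^{c_j}z)$ is
\[
P_j(z)=\sum_{l=0}^{d_j}\xi_{\la_j+lg_j}\binom{d_j}lz^{lg_j}.
\]

If $k$ belongs to a block $j'\ne j$ and $h=\max(j,j')$, then
\[
\mu(c_{j'})+k(c_j-c_{j'})-\mu(c_j)\le-D_{h-1}.
\]
So, for $1\le|z|\le e$, the $k$-th term contributes at most $|\xi_k|A_he^{-D_{h-1}}$,
where $A_h$ does not depend on $\{D_j\}$. Whatever the law of $\xi$, there are
non-random numbers $M_k$ such that $|\xi_k|=O(M_k)$ almost surely. Hence, given any
numbers $\e_j>0$, we can let $D_j$ grow so fast that $|a_k|^{1/k}\to0$, that $F$ is
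almost surely entire, and that the following holds.
\begin{itemize}
\item[$\diamond$] Almost surely, for large $j$, the other blocks together contribute
less than $\e_j$ on $1\le|z|\le e$. In the Rademacher case, this is true for all $j$ and
all signs.
\item[$\diamond$] Uniformly in $0\le v\le1$, we have
$s(c_j+v)=\la_j+g_j\,\mathbb M\,l+o(1)$ as $j\to\infty$. Here $\mathbb M$ is the average
over $0\le l\le d_j$ with weights proportional to $\binom{d_j}l^2e^{2lg_jv}$.
\end{itemize}
By Rouch\'e's theorem, for such $j$, if $|P_j|\ge\e_j$ on $|z|=e^v$, then
$n_F(e^{c_j+v})-\la_j$ is the number of zeroes of $P_j$ in $|z|<e^v$.

\subsection{The integral conditions}

We may replace $\psi(t)$ by $\max(\psi(t),\sqrt t)$. Either this changes nothing for
large $t$, or the new gauge equals $\sqrt t$ at arbitrarily large points, and then it
violates both (A) and (B). Put
\[
\la_1=9,\qquad\psi_j=\psi(\la_j),\qquad g_j=\lceil40\psi_j/d_j\rceil,\qquad
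\e_j=(\sqrt e-1)^{d_j},
\]
where $d_j=\lceil\frac12\log_2\psi_j\rceil$ for part (i), and $d_j=1$ for part (ii). Let
$H_j=c_j+[\frac1{2g_j},\frac1{g_j}]$, so that $|H_j|\asymp d_j/\psi_j$. Call $j$
\emph{regular} if $\psi_{j+1}\le2\psi_j$. By Lemma~\ref{lem:gauge} with $t_j=\la_j$, the
intervals $H_j$ with regular $j$ have infinite total length.

Let $\Omega_j$ be the event that all signs in the $j$-th block agree. On this event
$P_j=\pm(1+z^{g_j})^{d_j}$, so $n_F(e^x)=\la_j+d_jg_j$ for $x\in H_j$. If $d_j=1$, the
last equality holds for all signs.

On the other hand, the identity $l\binom{d_j}l=(d_j-l+1)\binom{d_j}{l-1}$ gives
$\mathbb M\,l^2=e^{2g_jv}\,\mathbb M(d_j-l)^2$. Since $l^2+(d_j-l)^2\ge\frac12d_j^2$, for
$g_jv\le1$ we get
\[
d_j\,\mathbb M(d_j-l)\ge\mathbb M(d_j-l)^2\ge\frac{d_j^2}{2(1+e^2)}>\frac{d_j^2}{17}.
\]
Therefore, for large regular $j$ and for $x\in H_j$, on $\Omega_j$ (or always, if
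$d_j=1$) we have
\[
n_F(e^x)-s(x)\ge\tfrac{40}{17}\psi_j-o(1)>2\psi_j\ge\psi_{j+1}\ge\psi(s(x)).
\]
This proves part (ii).

For part (i), fix an exceptional set of finite length. The regular $j$ for which $H_j$
is not contained in this set still satisfy $\sum d_j/\psi_j=\infty$. The events
$\Omega_j$ are independent, and
\[
\cP(\Omega_j)=2^{-d_j}\ge\tfrac12\psi_j^{-1/2}\ge c\,d_j/\psi_j .
\]
By the second Borel--Cantelli lemma, almost surely $\Omega_j$ occurs for infinitely many
of these $j$.

\subsection{Non-admissible coefficients}

If $\xi$ is a non-zero constant, take $a_k=1/k!$ and $\psi(t)=(1+t)^{3/4}$. Then $F$ has
no zeroes, and the conclusion fails.

Otherwise, at least one of the two tails of $\log|\xi|\in[-\infty,\infty)$ does not
decay exponentially. Fix $M>0$ with $\cP\{|\log|\xi||\le M\}>0$, and put
\[
\pi(T)=\cP\{|\xi_0|\ge e^{-M},\ |\xi_1|\le e^{-2T}|\xi_0|\}.
\]
Then $\limsup_{T\to\infty}T^{-1}\log\pi(T)=0$. Choose rapidly growing integers $T_\nu$
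with $\pi(T_\nu)\ge\exp(-4^{-\nu}T_\nu)$, and put
$N_\nu=\lceil\exp(4^{-\nu}T_\nu)\rceil$.

Arrange the blocks in consecutive generations. The $\nu$-th generation consists of
$N_\nu$ blocks with
\[
d_j=1,\qquad g_j=N_\nu T_\nu,\qquad \e_j=\tfrac12e^{-M},\qquad H_j=c_j+[0,1/N_\nu].
\]
Put $\psi=g_j/3$ on $[\la_j,\la_{j+1})$, and $\psi=g_1/3$ on $[0,\la_1)$. If $T_\nu$
grows fast enough, then $\psi$ is a gauge, and $\la_{j+1}\le3N_\nu^2T_\nu$ in the
$\nu$-th generation. That generation then contributes at most
$27\,T_\nu^{-1}\log(3N_\nu^2T_\nu)\le C4^{-\nu}$ to the integral in (A). Thus (A) holds.

Let $\Omega_j$ be the event that the two coefficients of the $j$-th block satisfy the
inequalities defining $\pi(T_\nu)$. On this event, the constant term of $P_j$ dominates
on the circles corresponding to $H_j$. So, for large $j$ and $x\in H_j$, we have
$n_F(e^x)=\la_j$, while $\la_j+\frac12g_j-o(1)\le s(x)<\la_{j+1}$. Hence
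$s(x)-n_F(e^x)>\psi(s(x))$.

The intervals $H_j$ of each generation have total length $1$. A set of finite length
can therefore contain at most half of them once $\nu$ is large. Since
$\cP(\Omega_j)\ge1/N_\nu$, the second Borel--Cantelli lemma gives part (iii).

\subsection{Many positive zeroes}

We use a series with dominating central terms, as in~\cite[Section~1.6]{NNS2}. Put
$\beta=(\kappa-1)/(\kappa+1)$, $g_j=\lceil j^\beta\rceil$, $\la_0=0$, and
$\la_j=\la_{j-1}+g_j$. Let $c_1=0$ and $c_{j+1}=c_j+4/g_j$. Define $a_0=1$ and
$a_{\la_j}=a_{\la_{j-1}}e^{-g_jc_j}$, and let the other coefficients vanish.

At $x=c_j+2/g_j$, the moduli of consecutive non-zero terms drop by a factor of at least
$e^2$ at each step away from the index $\la_j$. Hence $F(e^x)$ has the sign
$\xi_{\la_j}$, and $s(x)\asymp j^{1+\beta}$, while $x\asymp j^{1-\beta}$. Thus
$s(x)\asymp x^\kappa$ and $\sqrt{x\,s(x)}\asymp j$. By the law of large numbers, the
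sequence $\xi_{\la_1},\dots,\xi_{\la_j}$ almost surely has $(\frac12+o(1))j$ sign
changes. Each of them produces a zero of $F$ on $[1,e^x]$. By monotonicity in $x$, this
proves part (iv).\hfill$\Box$

\end{document}
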